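\documentclass[11pt, a4paper, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\avgL}{\textit{\L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
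\newtheorem*{remarkintro}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sparse domination implies Calder\'on--Zygmund structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the sparse domination theorem for Calder\'on--Zygmund operators. An operator on $L^2(\R^d)$ has a $(1,1)$-sparse bound if and only if it is a strong limit of pointwise compressions of a single vector-valued Calder\'on--Zygmund operator with a smooth kernel. For general exponents, every form with a sparse bound is an entry of a vector-valued form satisfying non-integral Calder\'on--Zygmund conditions of Duong--McIntosh and Blunck--Kunstmann type, with an arbitrarily small but unavoidable loss in exponents larger than $1$. Both results rest on an estimate for sums over separated cubes, obtained by randomization. As a consequence, we characterize the linear operators that satisfy Muckenhoupt's weighted inequalities.
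\end{abstract}

\maketitle

\section{Introduction}

Calder\'on--Zygmund theory is the classical source of weighted norm inequalities. By the theorem of Coifman and Fefferman \cite{CF74}, an $L^2$-bounded operator with a standard kernel is bounded on $L^p(w)$ whenever $1<p<\infty$ and $w\in A_p$. The reach of this theory has been enlarged in two ways. Benedek, Calder\'on and Panzone \cite{BCP62}, and later Rubio de Francia, Ruiz and Torrea \cite{RRT86}, allowed the kernel to act between arbitrary Banach spaces, which turns maximal and square functions into singular integrals. Duong and McIntosh \cite{DM99} and Blunck and Kunstmann \cite{BK03} dispensed with the regularity of the kernel by replacing the averages in the Calder\'on--Zygmund decomposition with operators adapted to the problem. The weighted theory of such non-integral operators was developed by Auscher and Martell \cite{AM07}.

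After Hyt\"onen's $A_2$ theorem \cite{Hyt12}, it emerged from the work of Lerner and others that much of this theory can be condensed into one inequality \cite{CR16,Lac17,Ler13,Ler16,LN19}. Call a family of cubes $\mc S$ \emph{$\eta$-sparse} if one can choose disjoint measurable subsets of its members, each occupying at least the fraction $\eta$ of its cube. We write $\avgL^r(Q)$ for $L^r(Q)$ with the normalized measure $dx/|Q|$. A bilinear form $\Lambda$ has an \emph{$(r,s)$-sparse bound} if, for some $\eta>0$,
\begin{equation}\label{eq:sparse}
 |\Lambda(f,g)|\lesssim\sup_{\mc S}\sum_{Q\in\mc S}|Q|\,\|f\|_{\avgL^r(Q)}\|g\|_{\avgL^s(Q)},\qquad f,g\in L^\infty_c(\R^d),
\end{equation}
where $\mc S$ ranges over the $\eta$-sparse families. We always assume $1\le r,s<\infty$ and $\frac1r+\frac1s>1$, and we identify an operator $T$ with the form $\int Tf\,g$. Calder\'on--Zygmund operators between Banach spaces have $(1,1)$-sparse bounds \cite{HH14,Lor21}. Sparse bounds with other exponents hold for non-integral operators \cite{BFP16}, and also for many operators to which neither theory applies, such as rough singular integrals and Radon transforms \cite{BRS24,CCDO17}.

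\medskip

More recently, \eqref{eq:sparse} has been studied as a hypothesis in its own right. Lorist and Nieraeth \cite{LN22} derived lattice-valued sparse bounds from it. Laukkarinen and Lorist \cite{LL26} showed that it implies convex body domination, as conjectured in \cite{NPTV17}, and thereby obtained estimates for commutators. Such conclusions had previously required reopening a Calder\'on--Zygmund argument for the operator at hand. That they follow from \eqref{eq:sparse} alone suggests the following question:
\begin{quote}
 Is there a Calder\'on--Zygmund operator behind every sparse bound?
\end{quote}

The general principles in \cite{CCDO17,Ler16,Lor21} give sufficient conditions for sparse domination. In the opposite direction, Beltran, Roos and Seeger \cite[Chapter 2]{BRS24} showed that weak-type and single-scale estimates are necessary. These are size conditions, and they do not recover the regularity used in the sufficiency proofs. The converse statements in \cite{DP26,Li26} concern cancellative refinements of \eqref{eq:sparse} for operators already known to be singular integrals. The positive sparse operators themselves can be written in terms of paraproducts and martingale transforms \cite{FH23}, but this does not describe the operators they dominate.

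In this paper we answer the question affirmatively. Since \eqref{eq:sparse} survives multiplication of $f$ and $g$ by bounded functions, any answer must allow for such multiplications, and we allow vector-valued ones. Given Banach spaces $X$ and $Y$, we call a bounded linear operator $\bT\colon L^2(\R^d;X)\to L^2(\R^d;Y^*)$ a \emph{smooth Calder\'on--Zygmund operator} if
\[
 \bT F(x)=\int_{\R^d}\bK(x,y)F(y)\,dy\qquad\text{for a.e. }x\notin\supp F
\]
whenever $F$ has compact support, where $\bK\colon\{x\neq y\}\to\mc L(X,Y^*)$ is $C^\infty$ in operator norm and
\begin{equation}\label{eq:kernel}
 \|\partial^\alpha_{x,y}\bK(x,y)\|\le C_\alpha|x-y|^{-d-|\alpha|}\qquad\text{for every multi-index }\alpha.
\end{equation}
We let $\|\bT\|_{\mathrm{CZ}}$ be the sum of the operator norm and the best constants $C_\alpha$ with $|\alpha|\le1$.

\begin{ltheorem}\label{thm:A}
For a bounded linear operator $T$ on $L^2(\R^d)$ the following are equivalent.
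\begin{enumerate}[(i)]
 \item $T$ has a $(1,1)$-sparse bound.
 \item There are Banach spaces $X,Y$, a smooth Calder\'on--Zygmund operator $\bT\colon L^2(\R^d;X)\to L^2(\R^d;Y^*)$, and functions $u_n\in L^\infty(\R^d;X)$, $v_n\in L^\infty(\R^d;Y)$ of norm at most $1$ such that, for every $f\in L^2(\R^d)$,
 \[
  Tf=\lim_{n\to\infty}\langle\bT(fu_n),v_n\rangle\qquad\text{in }L^2(\R^d).
 \]
\end{enumerate}
Here $\langle\cdot,\cdot\rangle$ is the pointwise duality of $Y^*$ and $Y$. One may take $X=Y=\ell^1$ and $u_n=v_n$ independent of $T$. The infimum of $\|\bT\|_{\mathrm{CZ}}$ is comparable to the sparse norm $\|T\|_{1,1}$ of Subsection \ref{sub:notation}, with constants depending only on $d$.
\end{ltheorem}

Theorem \ref{thm:A} is deduced from Theorem \ref{thm:smooth}, and a version for sublinear operators is given in Corollary \ref{cor:sublinear}. The limit cannot be omitted, and $X$ cannot in general be chosen to have non-trivial type; see Remark \ref{rem:optimal}.

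\begin{remarkintro}
Consider any estimate for $\|\bT F\|_{Y^*}$ in terms of $\|F\|_X$ that holds for smooth Calder\'on--Zygmund operators between all Banach spaces and is preserved under limits. By Theorem \ref{thm:A} it holds for every operator with a $(1,1)$-sparse bound. Thus, for estimates of this kind, replacing vector-valued Calder\'on--Zygmund theory by its sparse bound loses no information.
\end{remarkintro}

For other exponents a smooth kernel is out of the question, and its place is taken by the non-integral theory. Let $r<p<s'$. We call a bounded bilinear form $\bL$ on $L^p(\R^d;X)\times L^{p'}(\R^d;Y)$ a \emph{generalized Calder\'on--Zygmund form of type $(r,s)$} if for every dyadic cube $Q$ there are linear maps $A_Q\colon L^p(Q;X)\to X$ and $B_Q\colon L^{p'}(Q;Y)\to Y$ such that, for all $F$ and $G$,
\begin{gather}
 \|A_QF\|_X\le C\|F\|_{\avgL^r(Q)},\qquad\|B_QG\|_Y\le C\|G\|_{\avgL^s(Q)},\label{eq:averages}\\
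 \bL\bigl(\ind_Q(F-A_QF),\ind_{(3Q)^c}G\bigr)=0=\bL\bigl(\ind_{(3Q)^c}F,\ind_Q(G-B_QG)\bigr),\label{eq:cancel}
\end{gather}
with $C$ independent of $Q$. This is a dyadic form of the hypotheses of \cite{DM99,BK03}, imposed on an operator and on its adjoint, in which off-diagonal decay is strengthened to vanishing. When $A_Q$ and $B_Q$ are ordinary averages, it is a variant of the perfect cancellation of \cite{AHMTT02}. An \emph{entry} of $\bL$ is a scalar form $(f,g)\mapsto\bL(fu,gv)$ with \emph{constant} unit vectors $u\in X$ and $v\in Y$.

\begin{ltheorem}\label{thm:B}
Let $1\le r,s<\infty$ and $r<p<s'$.
\begin{enumerate}[(i)]
 \item Every entry of a generalized Calder\'on--Zygmund form of type $(r,s)$ has an $(r,s)$-sparse bound.
 \item Every bilinear form with an $(r,s)$-sparse bound is an entry of a single form $\bL$ which is a generalized Calder\'on--Zygmund form of type $(\tilde r,\tilde s)$ for all $\tilde r\in(r,p)$ and $\tilde s\in(s,p')$. If $r=1$, then $\tilde r=1$ is allowed as well, and likewise for $s$.
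\end{enumerate}
\end{ltheorem}

The two parts are Proposition \ref{prop:gczsparse} and Theorem \ref{thm:extension}. The first follows known lines, and the second is the new implication. For $r>1$ one cannot take $\tilde r=r$; see Remark \ref{rem:loss}. Since weighted estimates imply sparse bounds away from the endpoints, as observed in \cite{LL26}, we obtain a converse to the weighted theorems of Coifman--Fefferman and Auscher--Martell.

\begin{lcorollary}\label{cor:C}
Let $1<p<\infty$. For a bounded linear operator $T$ on $L^p(\R^d)$ the following are equivalent.
\begin{enumerate}[(i)]
 \item There is an increasing function $\phi$ such that $\|Tf\|_{L^p(w)}\le\phi([w]_{A_p})\|f\|_{L^p(w)}$ for all $w\in A_p$ and $f\in L^\infty_c(\R^d)$.
 \item For every $1<r<\min\{p,p'\}$, the operator $T$ is an entry of a generalized Calder\'on--Zygmund form of type $(r,r)$.
\end{enumerate}
\end{lcorollary}

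The constructions are explicit. If $K$ is the kernel of $T$ in Theorem \ref{thm:A}, then $\bK(x,y)$ is roughly the piece of $K$ living on a box of size comparable to $|x-y|$ around $(x,y)$, regarded as an operator from $L^1$ to $L^\infty$. This can be made smooth in $(x,y)$ however rough $K$ is. The difficulty is to show that the resulting operator is bounded. This is done by Theorem \ref{thm:separated}, which controls $\Lambda$ when the pair $(f,g)$ is replaced by two families of unrelated functions, one function for each dyadic cube.

The proof of that theorem starts from an idea of Laukkarinen and Lorist \cite[Lemmas 2.4 and 3.3]{LL26}, who remove the local part of a form by means of Bernoulli variables. They work with a single family of cubes whose triples have bounded overlap. We have to handle two unrelated families of nested cubes. To this end we bias the Bernoulli variables, so that exponential integrability can replace bounded overlap, and we slice nested families into disjoint ones.

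\medskip

Section \ref{sec:separated} is devoted to the estimate for separated cubes. In Section \ref{sec:smooth} we construct the smooth kernel, prove Theorem \ref{thm:A} and discuss its optimality. General exponents are treated in Section \ref{sec:general}, which contains the proofs of Theorem \ref{thm:B} and Corollary \ref{cor:C}.

\section{Sums over separated cubes}\label{sec:separated}

To cover sublinear operators, we let the given form act on vector-valued functions. From now on $X_0$ and $Y_0$ are complex Banach spaces and
\[
 \Lambda\colon L^\infty_c(\R^d;X_0)\times L^\infty_c(\R^d;Y_0)\to\C
\]
is bilinear. The results of the introduction correspond to $X_0=Y_0=\C$. Unless stated otherwise, implicit constants depend only on $d$ and on the exponents involved.

\subsection{Sparse norms and separated cubes}\label{sub:notation}
Cubes are half-open and axis-parallel, $\ell(Q)$ is the side length, $\lambda Q$ is the concentric dilate, and distances are taken in the maximum norm. We put $\mc D_n\coloneqq\{2^{-n}([0,1)^d+k):k\in\Z^d\}$ and $\mc D\coloneqq\bigcup_{n\in\Z}\mc D_n$, and write $\widehat Q$ for the dyadic parent of $Q$. Functions defined on a cube are extended by zero. With suprema over all cubes, set
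\[
 M_rf(x)\coloneqq\sup_{Q\ni x}\|f\|_{\avgL^r(Q)},\qquad M\coloneqq M_1,\qquad
 \mc M_{r,s}(f,g)(x)\coloneqq\sup_{Q\ni x}\|f\|_{\avgL^r(Q)}\|g\|_{\avgL^s(Q)}.
\]
The right-hand side of \eqref{eq:sparse} is at most $\eta^{-1}\int\mc M_{r,s}(f,g)$, and for $\eta=\frac12$ it is comparable to this integral; see \cite[(2.1)]{LN22}. We therefore define the sparse norm $\|\Lambda\|_{r,s}$ as the least constant in
\begin{equation}\label{eq:norm}
 |\Lambda(f,g)|\le\|\Lambda\|_{r,s}\int_{\R^d}\mc M_{r,s}(f,g).
\end{equation}
H\"older's inequality and the maximal theorem give
\begin{equation}\label{eq:Lp}
 |\Lambda(f,g)|\lesssim\|\Lambda\|_{r,s}\|f\|_{L^p}\|g\|_{L^{p'}},\qquad r<p<s'.
\end{equation}

\begin{definition}
Cubes $P,R\in\mc D$ are \emph{separated}, written $P\perp R$, if $P\not\subseteq3R$ and $R\not\subseteq3P$.
\end{definition}

If $P,R\in\mc D$ and $\ell(R)\le\ell(P)$, then $R$ is either contained in $3P$ or disjoint from it. Consequently, for arbitrary $P,R\in\mc D$,
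\begin{equation}\label{eq:geometry}
 P\perp R\iff\dist(P,R)\ge\max\{\ell(P),\ell(R)\}\iff P\cap3R=R\cap3P=\varnothing.
\end{equation}
In particular, dyadic subcubes of separated cubes are separated. The aim of this section is the following estimate, whose right-hand side is a product of dyadic tent space norms in the spirit of \cite{CMS85}.

\begin{theorem}\label{thm:separated}
Let $r<p<s'$ and $\|\Lambda\|_{r,s}<\infty$. For $P,R\in\mc D$ let $f_P\in L^\infty(P;X_0)$ and $g_R\in L^\infty(R;Y_0)$, with only finitely many of these functions non-zero. Then
\[
 \Bigl|\sum_{P\perp R}\Lambda(f_P,g_R)\Bigr|\lesssim\|\Lambda\|_{r,s}\,
 \Bigl\|\sum_{P\in\mc D}\|f_P\|_{\avgL^r(P)}\ind_P\Bigr\|_{L^p}\,
 \Bigl\|\sum_{R\in\mc D}\|g_R\|_{\avgL^s(R)}\ind_R\Bigr\|_{L^{p'}}.
\]
\end{theorem}

\subsection{Randomization of two families of cubes}
For a finite family $\mc P$ of cubes we write $N_{\mc P}\coloneqq\sum_{P\in\mc P}\ind_{3P}$. The first lemma is classical, cf.\ \cite{FS71}, and we recall its short proof.

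\begin{lemma}\label{lem:overlap}
There is a constant $c_d>0$ such that, for every finite family $\mc P$ of disjoint cubes with union $U$,
\[
 \int_{\R^d}\bigl(e^{c_dN_{\mc P}}-1\bigr)\le|U|.
\]
\end{lemma}

\begin{proof}
For $h\ge0$ and an integer $k\ge2$ we have
\[
 \int N_{\mc P}\,h\le3^d\int_UMh\le C_d\,k\,|U|^{1/k}\|h\|_{L^{k'}},
\]
where we may take $C_d\ge3^d$. Hence $\int N_{\mc P}^k\le(C_dk)^k|U|$, which also holds for $k=1$. Since $k^k\le e^kk!$, summing the exponential series gives the claim with $c_d=(2eC_d)^{-1}$.
\end{proof}

The next lemma is a two-sided, biased version of \cite[Lemma 3.3]{LL26}.

\begin{lemma}\label{lem:random}
Let $\mc P,\mc R\subset\mc D$ be finite, let $\gamma>0$ and put $\delta\coloneqq1-e^{-\gamma}$. There are non-negative random variables $(\alpha_P)_{P\in\mc P}$ and $(\beta_R)_{R\in\mc R}$ on a finite probability space such that:
\begin{enumerate}[(i)]
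 \item $\alpha_P\beta_R=0$ identically unless $P\perp R$;
 \item $\E[\alpha_P\beta_R]=1$ if $P\perp R$;
 \item $\alpha_P\le\delta^{-1}e^{\gamma N_{\mc R}}$ on $P$, and $\beta_R\le\delta^{-1}e^{\gamma N_{\mc P}}$ on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take jointly independent $\{0,1\}$-valued variables $(\varepsilon_P)_{P\in\mc P}$ and $(\varepsilon'_R)_{R\in\mc R}$, each with mean $\delta$, and define
\[
 \alpha_P\coloneqq\frac{\varepsilon_P}{\delta}\prod_{S\in\mc R:\,P\subseteq3S}\frac{1-\varepsilon'_S}{1-\delta},\qquad
 \beta_R\coloneqq\frac{\varepsilon'_R}{\delta}\prod_{S\in\mc P:\,R\subseteq3S}\frac{1-\varepsilon_S}{1-\delta}.
\]
If $P\subseteq3R$, then $\alpha_P\beta_R$ contains the factor $(1-\varepsilon'_R)\varepsilon'_R=0$, and the case $R\subseteq3P$ is symmetric. If $P\perp R$, then no variable occurs twice in $\alpha_P\beta_R$, so this is a product of independent factors of mean $1$. Finally, for $x\in P$ the product over $S$ in $\alpha_P$ has at most $N_{\mc R}(x)$ factors, each bounded by $e^\gamma$. The same reasoning applies to $\beta_R$.
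\end{proof}

\begin{proposition}\label{prop:disjoint}
Let each of $\mc P,\mc R\subset\mc D$ be a finite family of disjoint cubes, with unions $U$ and $V$. Suppose that $f_P\in L^\infty(P;X_0)$ and $g_R\in L^\infty(R;Y_0)$ satisfy $\|f_P\|_{\avgL^r(P)}\le1$ and $\|g_R\|_{\avgL^s(R)}\le1$. Then, for every $q\in(r,s')$,
\[
 \Bigl|\sum_{\substack{P\in\mc P,\,R\in\mc R\\P\perp R}}\Lambda(f_P,g_R)\Bigr|\lesssim\|\Lambda\|_{r,s}\,|U|^{1/q}|V|^{1/q'}.
\]
\end{proposition}

\begin{proof}
Exchanging the two arguments of $\Lambda$ replaces $(r,s,q)$ by $(s,r,q')$, so we may assume that $|U|\le|V|$. Fix $t\in(r,q)$, define $\kappa$ by $\frac1t=\frac1q+\frac1\kappa$, and apply Lemma \ref{lem:random} with $\gamma\coloneqq c_d/\max\{\kappa,t'\}$. Consider the random functions
\[
 f\coloneqq\sum_{P\in\mc P}\alpha_Pf_P,\qquad g\coloneqq\sum_{R\in\mc R}\beta_Rg_R,\qquad
 a\coloneqq\sum_{P\in\mc P}\alpha_P\ind_P,\qquad b\coloneqq\sum_{R\in\mc R}\beta_R\ind_R.
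\]
By (i) and (ii) of the lemma, the sum to be estimated equals $\E[\Lambda(f,g)]$. We bound $\Lambda(f,g)$ for each outcome.

Let $Q$ be any cube on which neither $f$ nor $g$ vanishes a.e. Then $Q$ meets some $R\in\mc R$ with $\beta_R\ne0$. Every $P\in\mc P$ that meets $Q$ and has $\alpha_P\ne0$ is separated from this $R$. By \eqref{eq:geometry} we get $\ell(P)\le\dist(P,R)\le\ell(Q)$, and so $P\subseteq3Q$. As the cubes of $\mc P$ are disjoint,
\[
 \int_Q\|f\|^r\le\sum_{P\in\mc P:\,P\subseteq3Q}\alpha_P^r|P|\le\int_{3Q}a^r.
\]
In the same way $\int_Q\|g\|^s\le\int_{3Q}b^s$. Thus $\mc M_{r,s}(f,g)\le9^dM_ra\,M_sb$. Since $r<t<s'$, we deduce from \eqref{eq:norm} and Lemma \ref{lem:random}(iii) that
\[
 |\Lambda(f,g)|\lesssim\|\Lambda\|_{r,s}\|a\|_{L^t}\|b\|_{L^{t'}}
 \lesssim\|\Lambda\|_{r,s}\,|U|^{1/q}\,\|e^{\gamma N_{\mc R}}\|_{L^\kappa(U)}\|e^{\gamma N_{\mc P}}\|_{L^{t'}(V)}.
\]
By Lemma \ref{lem:overlap}, both $\int_Ue^{c_dN_{\mc R}}$ and $\int_Ve^{c_dN_{\mc P}}$ are at most $|U|+|V|\le2|V|$. By the choice of $\gamma$, the product of the last two norms is therefore at most $(2|V|)^{1/\kappa+1/t'}=(2|V|)^{1/q'}$.
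\end{proof}

\subsection{Proof of the estimate for separated cubes}
We now write a nested family as a superposition of disjoint ones. This is the device of randomized stopping times from probability theory, cf.\ \cite{BC77}. The pieces are then summed as in Calder\'on's proof of the Marcinkiewicz interpolation theorem.

\begin{proof}[Proof of Theorem \ref{thm:separated}]
We may assume that $\|\Lambda\|_{r,s}=1$. Put $\lambda_P\coloneqq\|f_P\|_{\avgL^r(P)}$ and $\Phi\coloneqq\sum_P\lambda_P\ind_P$, and define
\[
 I_P\coloneqq\Bigl[\sum_{Q\supsetneq P}\lambda_Q,\ \sum_{Q\supseteq P}\lambda_Q\Bigr),\qquad
 \mc P_\theta\coloneqq\{P\in\mc D:\theta\in I_P\},\qquad\theta\ge0.
\]
The interval $I_P$ has length $\lambda_P$, and for each $x$ the intervals $I_P$ with $P\ni x$ partition $[0,\Phi(x))$. Hence $\mc P_\theta$ is a finite family of disjoint cubes with union $\{\Phi>\theta\}$. Define $\mu_R\coloneqq\|g_R\|_{\avgL^s(R)}$, $\Psi$ and $\mc R_\tau$ analogously. By bilinearity,
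\[
 \Sigma\coloneqq\sum_{P\perp R}\Lambda(f_P,g_R)=\int_0^\infty\!\!\int_0^\infty\sum_{\substack{P\in\mc P_\theta,\,R\in\mc R_\tau\\P\perp R}}\Lambda\Bigl(\frac{f_P}{\lambda_P},\frac{g_R}{\mu_R}\Bigr)\,d\theta\,d\tau.
\]
Choose $r<q_0<p<q_1<s'$ and let $\omega(a,b)\coloneqq\min_{i=0,1}a^{1/q_i}b^{1/q_i'}$. Proposition \ref{prop:disjoint} gives
\[
 |\Sigma|\lesssim\int_0^\infty\!\!\int_0^\infty\omega\bigl(|\{\Phi>\theta\}|,|\{\Psi>\tau\}|\bigr)\,d\theta\,d\tau.
\]
The function $\omega$ is increasing in each variable and homogeneous of degree $1$. Integration over $[\frac a2,a]\times[\frac b2,b]$ therefore shows that $\omega(a,b)\lesssim\int_0^a\int_0^b\omega(x,y)\frac{dy}y\frac{dx}x$. The set of $\theta\ge0$ with $|\{\Phi>\theta\}|>x$ has measure $\Phi^*(x)$, where $\Phi^*$ is the decreasing rearrangement. Using Fubini's theorem, the substitution $x=ty$ and H\"older's inequality, we obtain
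\begin{align*}
 |\Sigma|&\lesssim\int_0^\infty\!\!\int_0^\infty\omega(x,y)\Phi^*(x)\Psi^*(y)\frac{dy}y\frac{dx}x
 =\int_0^\infty\omega(t,1)\int_0^\infty\Phi^*(ty)\Psi^*(y)\,dy\,\frac{dt}t\\
 &\le\|\Phi\|_{L^p}\|\Psi\|_{L^{p'}}\int_0^\infty\min\{t^{1/q_0},t^{1/q_1}\}\,t^{-1/p}\,\frac{dt}t.
\end{align*}
The last integral is finite because $q_0<p<q_1$.
\end{proof}

\section{Smooth Calder\'on--Zygmund operators}\label{sec:smooth}

In this section $r=s=1$ and $\|\Lambda\|_{1,1}<\infty$. We work with the sequence spaces
\[
 X\coloneqq\ell^1(\mc D;X_0),\qquad Y\coloneqq\ell^1(\mc D;Y_0),
\]
and we identify bounded bilinear forms on $X\times Y$ with elements of $\mc L(X,Y^*)$.

\subsection{Construction of the kernel}
Let $\mc N$ be the set of pairs $(Q,R)$ of dyadic cubes of equal size that are not separated. Let $\mc W$ be the set of separated pairs $(Q,R)$ of equal size with $(\widehat Q,\widehat R)\in\mc N$. For $(Q,R)\in\mc N\cup\mc W$ we have $3R\subseteq9Q$, so each cube occurs in a bounded number of pairs. Moreover, for all $P,P'\in\mc D$,
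\begin{equation}\label{eq:whitney}
 \#\{(Q,R)\in\mc W:P\subseteq Q,\ P'\subseteq R\}=\begin{cases}1&\text{if }P\perp P',\\0&\text{otherwise.}\end{cases}
\end{equation}
To see this, list the pairs of dyadic cubes $Q\supseteq P$, $R\supseteq P'$ of equal size in increasing order. The first pair is separated exactly when $P\perp P'$. By \eqref{eq:geometry}, separation passes to earlier pairs and fails for all large ones. The pairs counted in \eqref{eq:whitney} are the separated ones whose successor is not separated, and the formula follows.

For a finitely supported sequence $\xi$ in $X$ or $Y$, put
\[
 \pi_Q\xi\coloneqq\sum_{P\subseteq Q}\frac{\ind_P}{|P|}\,\xi_P,
\]
so that $\|\pi_Q\xi\|_{L^1}\le\|\xi\|$. For finitely supported $\xi\in X$ and $\zeta\in Y$, define
\[
 a_{Q,R}(\xi,\zeta)\coloneqq\begin{cases}\Lambda(\pi_Q\xi,\pi_R\zeta)&\text{if }(Q,R)\in\mc W,\\
 |Q|^{-2}\Lambda(\ind_Q\xi_Q,\ind_R\zeta_R)&\text{if }(Q,R)\in\mc N.\end{cases}
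\]
Theorem \ref{thm:separated} for a single pair of cubes, and \eqref{eq:Lp}, give respectively
\begin{equation}\label{eq:coefficients}
 |a_{Q,R}(\xi,\zeta)|\lesssim\frac{\|\Lambda\|_{1,1}}{|Q|}\cdot\begin{cases}\|\xi\|_X\|\zeta\|_Y&\text{if }(Q,R)\in\mc W,\\
 \|\xi_Q\|_{X_0}\|\zeta_R\|_{Y_0}&\text{if }(Q,R)\in\mc N.\end{cases}
\end{equation}
So $a_{Q,R}$ extends to an element of $\mc L(X,Y^*)$.

Let $Q_0\coloneqq[0,1)^d$. Fix a smooth function $\varphi$ that equals $1$ on $2Q_0$ and is supported in the interior of $3Q_0$. For $Q=z+\ell(Q)Q_0$ set $\varphi_Q(x)\coloneqq\varphi((x-z)/\ell(Q))$. Our kernel is
\begin{equation}\label{eq:defK}
 \bK(x,y)\coloneqq\sum_{(Q,R)\in\mc N\cup\mc W}\varphi_R(x)\varphi_Q(y)\,a_{Q,R},\qquad x\ne y.
\end{equation}
At a given point $(x,y)$, only pairs with $9\ell(Q)\ge|x-y|$ contribute, and there are boundedly many of each size. By \eqref{eq:coefficients}, the derivative $\partial^\alpha$ of such a term has norm $\lesssim_\alpha\|\Lambda\|_{1,1}\ell(Q)^{-d-|\alpha|}$. Summing a geometric series, we see that $\bK$ is smooth and satisfies \eqref{eq:kernel} with $C_\alpha\lesssim_\alpha\|\Lambda\|_{1,1}$.

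Call $F=(F_P)_{P\in\mc D}\in L^\infty_c(\R^d;X)$ \emph{elementary} if only finitely many coordinates $F_P$ are non-zero, and likewise for $Y$. The next lemma brings the $\mc W$-part of \eqref{eq:defK} within reach of Theorem \ref{thm:separated}.

\begin{lemma}\label{lem:telescope}
For every elementary $F$ there are functions $f_S\in L^\infty(S;X_0)$, $S\in\mc D$, only finitely many of them non-zero, such that
\[
 \pi_Q\Bigl(\int\varphi_QF\Bigr)=\sum_{S\subseteq Q}f_S\quad\text{for all }Q\in\mc D,\qquad
 \Bigl\|\sum_{S\in\mc D}\|f_S\|_{\avgL^1(S)}\ind_S\Bigr\|_{L^2}\lesssim\|F\|_{L^2(\R^d;X)}.
\]
\end{lemma}

\begin{proof}
Put $\psi_{P,P}\coloneqq\varphi_P$. For dyadic cubes $P\subsetneq S$ put $\psi_{P,S}\coloneqq\varphi_S-\varphi_{S'}$, where $S'$ is the child of $S$ containing $P$. Define
\[
 f_S\coloneqq\sum_{P\subseteq S}\frac{\ind_P}{|P|}\int\psi_{P,S}F_P.
\]
The identity in the statement follows from $\sum_{S:\,P\subseteq S\subseteq Q}\psi_{P,S}=\varphi_Q$.

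Each $\psi_{P,S}$ is supported in $3S$, and for $P\ne S$ it vanishes on $2S'$. Thus, for $P\ne S$,
\[
 \psi_{P,S}(y)\ne0\quad\Longrightarrow\quad\tfrac14\ell(S)\le\dist(y,P)\le2\ell(S).
\]
Since $F$ is elementary, it follows that only finitely many $f_S$ are non-zero. It also follows that $\sum_{S\supseteq P}|\psi_{P,S}(y)|\lesssim1$ for all $P$ and $y$. Hence, for $0\le h\in L^2(\R^d)$,
\[
 \int h\sum_S\|f_S\|_{\avgL^1(S)}\ind_S
 \le\sum_P\int\|F_P(y)\|\sum_{S\supseteq P}|\psi_{P,S}(y)|\,\|h\|_{\avgL^1(S)}\,dy
 \lesssim\int\|F\|_X\,Mh.
\]
Duality and the maximal theorem finish the proof.
\end{proof}

\subsection{Proof of the main endpoint result}
For $x\in P\in\mc D_n$, let $u_n(x)\colon X_0\to X$ and $v_n(x)\colon Y_0\to Y$ be the isometric inclusions into the coordinate $P$. When $X_0=Y_0=\C$, we regard them as unit vectors of $\ell^1(\mc D)$. Let $E_n$ denote the conditional expectation with respect to $\mc D_n$.

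\begin{theorem}\label{thm:smooth}
Suppose that $\|\Lambda\|_{1,1}<\infty$. There is a smooth Calder\'on--Zygmund operator $\bT\colon L^2(\R^d;X)\to L^2(\R^d;Y^*)$ with kernel \eqref{eq:defK} such that $\|\bT\|_{\mathrm{CZ}}\lesssim\|\Lambda\|_{1,1}$ and
\begin{equation}\label{eq:compression}
 \int_{\R^d}\langle\bT(u_nf),v_ng\rangle=\Lambda(E_nf,E_ng)
\end{equation}
for all $n\in\Z$, $f\in L^\infty_c(\R^d;X_0)$ and $g\in L^\infty_c(\R^d;Y_0)$.
\end{theorem}

\begin{proof}
Assume that $\|\Lambda\|_{1,1}=1$. For elementary $F$ we set
\[
 \bT F\coloneqq\sum_{(Q,R)\in\mc N\cup\mc W}\varphi_R\;a_{Q,R}\Bigl(\int\varphi_QF,\ \cdot\ \Bigr).
\]
A term is non-zero only if $Q$ contains one of the finitely many $P$ with $F_P\ne0$, and its $L^2$-norm is $\lesssim|Q|^{-1/2}\|F\|_{L^1}$. So the series converges absolutely in $L^2(\R^d;Y^*)$. Integrating \eqref{eq:defK} term by term gives $\bT F(x)=\int\bK(x,y)F(y)\,dy$ for a.e.\ $x\notin\supp F$.

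Let $G$ be an elementary $Y$-valued function. We write
\[
 \int\langle\bT F,G\rangle=\Sigma_{\mc N}+\Sigma_{\mc W},\qquad
 \Sigma_{\mc A}\coloneqq\sum_{(Q,R)\in\mc A}a_{Q,R}\Bigl(\int\varphi_QF,\int\varphi_RG\Bigr).
\]
By the second line of \eqref{eq:coefficients},
\[
 |\Sigma_{\mc N}|\lesssim\sum_{Q\in\mc D}\frac1{|Q|}\int_{3Q}\|F_Q\|_{X_0}\int_{9Q}\|G\|_Y\lesssim\int\|F\|_X\,MG\lesssim\|F\|_{L^2}\|G\|_{L^2}.
\]
Let $(f_S)$ and $(g_{S'})$ be the families that Lemma \ref{lem:telescope} associates with $F$ and $G$. By \eqref{eq:whitney},
\[
 \Sigma_{\mc W}=\sum_{(Q,R)\in\mc W}\ \sum_{S\subseteq Q,\,S'\subseteq R}\Lambda(f_S,g_{S'})=\sum_{S\perp S'}\Lambda(f_S,g_{S'}).
\]
Theorem \ref{thm:separated} with $p=2$ and Lemma \ref{lem:telescope} now give $|\Sigma_{\mc W}|\lesssim\|F\|_{L^2}\|G\|_{L^2}$.

Elementary functions are dense, and $L^2(\R^d;Y)$ is norming for $L^2(\R^d;Y^*)$. Hence $\bT$ extends to a bounded operator of norm $\lesssim1$. The kernel representation persists, since a compactly supported $F\in L^2(\R^d;X)$ is a limit of elementary functions supported in $\supp F$.

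Finally, take $F=u_nf$ and $G=v_ng$. Then $F_P=\ind_Pf$ for $P\in\mc D_n$, and all other coordinates vanish. As $\varphi_Q=1$ on $Q$, we have
\[
 \pi_Q\Bigl(\int\varphi_QF\Bigr)=\sum_{P\in\mc D_n:\,P\subseteq Q}\ind_PE_nf,
\]
and similarly for $G$. By \eqref{eq:whitney}, $\Sigma_{\mc W}$ is the sum of $\Lambda(\ind_PE_nf,\ind_{P'}E_ng)$ over the separated pairs $P,P'\in\mc D_n$. By definition, $\Sigma_{\mc N}$ is the sum of the same terms over the remaining pairs in $\mc D_n$. Adding the two proves \eqref{eq:compression}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (i) and apply Theorem \ref{thm:smooth} to the form of $T$. By \eqref{eq:compression} and density,
\[
 \langle\bT(fu_n),v_n\rangle=E_nTE_nf,\qquad f\in L^2(\R^d),
\]
and the right-hand side converges to $Tf$ in $L^2(\R^d)$.

For the other implication we use the sparse domination theorem for Calder\'on--Zygmund operators between arbitrary Banach spaces; see \cite{HH14}, \cite[Theorem 1.1 and Section 6]{Lor21} or \cite[Section 5]{Hyt24}. It yields
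\[
 \int|\langle\bT F,G\rangle|\lesssim\|\bT\|_{\mathrm{CZ}}\int\mc M_{1,1}(F,G)
\]
for all bounded, compactly supported $F$ and $G$. Assuming (ii), we take $F=fu_n$ and $G=gv_n$ and let $n\to\infty$ to obtain $\|T\|_{1,1}\lesssim\|\bT\|_{\mathrm{CZ}}$.
\end{proof}

\subsection{Sublinear operators and optimality}
We call $T\colon L^2(\R^d)\to L^2(\R^d)$ \emph{sublinear} if $0\le T(f+g)\le Tf+Tg$ and $T(\lambda f)=|\lambda|Tf$ for $\lambda\in\C$. The method of \cite{BCP62,RRT86} is to recognize a given sublinear operator as the norm of a vector-valued singular integral. Up to compressions and limits, a $(1,1)$-sparse bound guarantees that this can be done.

\begin{corollary}\label{cor:sublinear}
Let $T$ be a bounded sublinear operator on $L^2(\R^d)$ such that $\int Tf\,|g|\le C\int\mc M_{1,1}(f,g)$ for all $f,g\in L^\infty_c(\R^d)$. Take $X_0=\C$ and $Y_0=\ell^1$. There is a smooth Calder\'on--Zygmund operator $\bT\colon L^2(\R^d;X)\to L^2(\R^d;Y^*)$ with $\|\bT\|_{\mathrm{CZ}}\lesssim C$ such that, for every $f\in L^2(\R^d)$,
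\[
 Tf=\lim_{n\to\infty}\|v_n^*\,\bT(fu_n)\|_{\ell^\infty}\qquad\text{in }L^2(\R^d).
\]
\end{corollary}

\begin{proof}
Let $(f_j)$ be dense in $L^2(\R^d)$. The Hahn--Banach--Kantorovich theorem \cite[Chapter 1]{AB06} extends the Hahn--Banach theorem to sublinear maps with values in a Dedekind complete vector lattice. It gives real-linear maps $S_j\colon L^2(\R^d)\to L^2(\R^d;\R)$ with $S_jf\le Tf$ for all $f$ and $S_jf_j=Tf_j$. The complex-linear operators $T_jf\coloneqq S_jf-iS_j(if)$ satisfy $|T_jf|\le Tf$ and $|T_jf|\ge S_jf\ge Tf-2T(f-f_j)$. Hence $Tf=\sup_j|T_jf|$ for all $f$.

Apply Theorem \ref{thm:smooth} to $\Lambda(f,g)\coloneqq\sum_j\int T_jf\,g_j$, which satisfies $\|\Lambda\|_{1,1}\le C$. By \eqref{eq:compression} we have $v_n^*\bT(fu_n)=(E_nT_jE_nf)_j$. Therefore, for every $J$,
\[
 \max_{j\le J}|E_nT_jE_nf|\le\|v_n^*\bT(fu_n)\|_{\ell^\infty}\le E_nTE_nf.
\]
As $n\to\infty$, the outer terms converge in $L^2$ to $\max_{j\le J}|T_jf|$ and $Tf$. It remains to let $J\to\infty$.
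\end{proof}

\begin{remark}\label{rem:optimal}
The form of Theorem \ref{thm:A}(ii) is already forced by operators on $\R$ with a bounded kernel supported in $[2,3]\times[0,1]$. These trivially have $(1,1)$-sparse bounds.

(a) \emph{The limit is needed.} Consider the kernel $K(x,y)=\ind_{\{y<x-2\}}$ on this square. Suppose that $Tf=\langle\bT(fu),v\rangle$ with $u$ and $v$ bounded and strongly measurable. Then $K(x,y)=\langle\bK(x,y)u(y),v(x)\rangle$ a.e., so $y\mapsto K(\cdot,y)\in L^\infty(2,3)$ is essentially separably valued. This is impossible, since its values at distinct points of $(0,1)$ are at distance $1$.

(b) \emph{The space $X$ cannot have type $t>1$.} Let $I_j\subset[0,1]$ be disjoint intervals, let $\rho_j$ be the Rademacher functions on $[2,3]$, and put $Tf\coloneqq\sum_j\rho_j\int_{I_j}f$. Suppose that (ii) holds. After a smooth cutoff in $y$, we can expand $\bK(x,y)=\sum_{m\in\Z}c_m(x)e^{\pi imy}$ on $[2,3]\times[0,1]$, with $\|c_m(x)\|\le C(1+|m|)^{-2}$. For a choice of signs $\sigma$ let $f_\sigma\coloneqq\sum_{j\le N}\sigma_j|I_j|^{-1}\ind_{I_j}$. Then
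\[
 N=\|Tf_\sigma\|_{L^\infty}\le\liminf_{n\to\infty}\sum_{m\in\Z}\frac{C}{(1+|m|)^2}\Bigl\|\sum_{j\le N}\frac{\sigma_j}{|I_j|}\int_{I_j}e^{\pi imy}u_n(y)\,dy\Bigr\|_X.
\]
If $X$ had type $t>1$, averaging over $\sigma$ would give $N=O(N^{1/t})$.
\end{remark}

\section{Sparse bounds with general exponents}\label{sec:general}

We now fix $1\le r,s<\infty$ and $r<p<s'$. The idea is the same as before. The space $X$ will be large enough to store the whole restriction of a function to a cube as a single vector, and that vector will serve as the average of the function.

\subsection{Sparse domination of generalized Calder\'on--Zygmund forms}
We begin with the easier direction. The proof is a Calder\'on--Zygmund decomposition in both arguments, with Whitney cubes chosen as in \cite{CCDO17} and \cite[Lemma 3.2]{LL26}.

\begin{proposition}\label{prop:gczsparse}
Let $\bL$ be a generalized Calder\'on--Zygmund form of type $(r,s)$, with norm $\|\bL\|$ on $L^p\times L^{p'}$ and constant $C\ge1$ in \eqref{eq:averages}. Then $\|\bL\|_{r,s}\lesssim C^2\|\bL\|$.
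\end{proposition}

\begin{proof}
Let $F$ and $G$ be bounded with compact support, and put $\bL_Q\coloneqq\bL(\ind_{3Q}F,\ind_QG)$. We claim that each $Q\in\mc D$ has a family $\mc F_Q$ of disjoint dyadic subcubes with
\begin{equation}\label{eq:recursion}
 \sum_{R\in\mc F_Q}|R|\le\tfrac12|Q|,\qquad
 \Bigl|\bL_Q-\sum_{R\in\mc F_Q}\bL_R\Bigr|\lesssim C^2\|\bL\|\,|Q|\,\|F\|_{\avgL^r(3Q)}\|G\|_{\avgL^s(Q)}.
\end{equation}
This suffices. Indeed, $\bL(F,G)$ is the sum of $\bL_Q$ over $2^d$ large dyadic cubes with a vertex at the origin. If we iterate \eqref{eq:recursion} $k$ times from these cubes, the remainder is $O(2^{-k})$, because $|\bL_R|\lesssim\|\bL\|\,|R|\,\|F\|_\infty\|G\|_\infty$. The cubes produced form a $\frac12$-sparse family, so the right-hand sides of \eqref{eq:recursion} add up to $\lesssim C^2\|\bL\|\int\mc M_{r,s}(F,G)$.

To prove the claim, we may assume that $F$ and $G$ vanish outside $3Q$ and $Q$ respectively, and that $\|F\|_{\avgL^r(3Q)}=\|G\|_{\avgL^s(Q)}=1$. For a large dimensional constant $\lambda$, the open set
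\[
 \Omega\coloneqq\{M_rF>\lambda\}\cup\{M_sG>\lambda\}
\]
has measure at most $\frac12|Q|$. Let $\mc R$ consist of the maximal dyadic cubes $R$ with $9R\subseteq\Omega$. These cubes partition $\Omega$ and are smaller than $Q$. We take $\mc F_Q\coloneqq\{R\in\mc R:R\subseteq Q\}$, and we let $\mc C$ be the family of all children of cubes in $\mc R$.

If $R,R'\in\mc R$ and $3R\cap3R'\ne\varnothing$, then $\ell(R')\le2\ell(R)$, since otherwise $9\widehat R\subseteq9R'\subseteq\Omega$. It follows that
\begin{equation}\label{eq:dichotomy}
 S\subseteq3R\quad\text{or}\quad S\perp R\qquad\text{for all }S\in\mc C,\ R\in\mc R.
\end{equation}
Indeed, if $S$ and $R$ are not separated, then $3\widehat S$ meets $3R$. Hence $\ell(S)\le\ell(R)$, and so $S\subseteq3R$.

Define
\[
 \widetilde F\coloneqq\ind_{\Omega^c}F+\sum_{S\in\mc C}\ind_SA_SF,\qquad
 \widetilde G\coloneqq\ind_{\Omega^c}G+\sum_{R\in\mc F_Q}\ind_RB_RG.
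\]
These functions vanish outside $3Q$ and $Q$. Since $9\widehat R$ meets $\Omega^c$ for each $R\in\mc R$, condition \eqref{eq:averages} shows that $\|\widetilde F\|_\infty,\|\widetilde G\|_\infty\lesssim C$. By the continuity of $\bL$,
\begin{equation}\label{eq:split}
 \bL(F,G)-\sum_{R\in\mc F_Q}\bL(\ind_{3R}F,\ind_RG)=\bL(F,\ind_{\Omega^c}G)+\sum_{R\in\mc F_Q}\bL(\ind_{(3R)^c}F,\ind_RG).
\end{equation}
We have $F-\widetilde F=\sum_{S\in\mc C}\ind_S(F-A_SF)$ with convergence in $L^p$. By \eqref{eq:cancel}, no term on the right of \eqref{eq:split} changes when $F$ is replaced by $\widetilde F$. For the first term this holds because $3S\subseteq\Omega$, and for the others it follows from \eqref{eq:dichotomy} and \eqref{eq:geometry}. By the second half of \eqref{eq:cancel}, we may then replace $G$ by $\widetilde G$. So the left-hand side of \eqref{eq:split} equals
\[
 \bL(\widetilde F,\widetilde G)-\sum_{R\in\mc F_Q}\bL(\ind_{3R}\widetilde F,\ind_R\widetilde G).
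\]
Its modulus is $\lesssim C^2\|\bL\|\bigl(|Q|+\sum_{R\in\mc F_Q}|R|\bigr)$, which proves \eqref{eq:recursion}.
\end{proof}

\subsection{Construction of the extension}
Consider the $\ell^1$-sums
\[
 X\coloneqq\Bigl(X_0\oplus\bigoplus_{P\in\mc D}\avgL^r(P;X_0)\Bigr)_{\ell^1},\qquad
 Y\coloneqq\Bigl(Y_0\oplus\bigoplus_{R\in\mc D}\avgL^s(R;Y_0)\Bigr)_{\ell^1}.
\]
An $X$-valued function $F$ has coordinates $F_0$ and $(F_P)_{P\in\mc D}$. We now call $F$ \emph{elementary} if $F_0\in L^\infty_c(\R^d;X_0)$, only finitely many $F_P$ are non-zero, and each $F_P$ is a compactly supported simple function with values in $L^\infty(P;X_0)$. Elementary functions are dense in $L^p(\R^d;X)$. We use the same terminology for $Y$. For elementary $F$ and $G$ we put
\[
 f_P\coloneqq\frac1{|P|}\int_PF_P(y)\,dy\in L^\infty(P;X_0),\qquad
 g_R\coloneqq\frac1{|R|}\int_RG_R(x)\,dx\in L^\infty(R;Y_0).
\]
Note that $f_P$ and $g_R$ are themselves functions on $P$ and $R$. We define
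\begin{equation}\label{eq:defL}
 \bL(F,G)\coloneqq\Lambda(F_0,G_0)+\sum_P\Lambda(f_P,\ind_{(3P)^c}G_0)+\sum_R\Lambda(\ind_{(3R)^c}F_0,g_R)+\sum_{P\perp R}\Lambda(f_P,g_R).
\end{equation}
For $Q\in\mc D$, let $A_QF\in X$ be the vector with coordinates
\[
 (A_QF)_Q\coloneqq\ind_QF_0+\sum_{P\subseteq Q}f_P,\qquad
 (A_QF)_P\coloneqq\frac1{|Q|}\int_QF_P(y)\,dy\quad\text{for }P\supsetneq Q,
\]
and with all other coordinates, including the one in $X_0$, equal to zero. It depends only on the restriction of $F$ to $Q$. The vector $B_QG\in Y$ is defined in the same way. Neither map depends on $\Lambda$.

\begin{lemma}\label{lem:averages}
Suppose that $r<\tilde r<p$ or that $\tilde r=r=1$. Then $\|A_QF\|_X\lesssim\|F\|_{\avgL^{\tilde r}(Q)}$ for all elementary $F$. The analogous statement holds for $B_Q$.
\end{lemma}

\begin{proof}
The coordinates $P\supsetneq Q$ and the term $\ind_QF_0$ contribute at most $2\|F\|_{\avgL^r(Q)}$. To estimate $\sum_{P\subseteq Q}f_P$ in $\avgL^r(Q;X_0)$, take $h\ge0$ supported in $Q$ with $\|h\|_{\avgL^{r'}(Q)}=1$. Since $|P|\,\|f_P\|_{\avgL^r(P)}\le\int_P\|F_P\|$, H\"older's inequality gives
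\[
 \frac1{|Q|}\sum_{P\subseteq Q}\int_P\|f_P\|_{X_0}\,h
 \le\frac1{|Q|}\sum_{P\subseteq Q}\|h\|_{\avgL^{r'}(P)}\int_P\|F_P\|
 \le\|F\|_{\avgL^{\tilde r}(Q)}\|M_{r'}h\|_{\avgL^{\tilde r'}(Q)}.
\]
If $r=1$, then $M_{r'}h\le1$. Otherwise $\tilde r'<r'$, and the last factor is $\lesssim1$ by the weak type $(r',r')$ of $M_{r'}$ and Kolmogorov's inequality.
\end{proof}

\begin{lemma}\label{lem:cancel}
The form \eqref{eq:defL} satisfies \eqref{eq:cancel} for all elementary $F$ and $G$.
\end{lemma}

\begin{proof}
By symmetry it is enough to show that $\bL(H,G)=0$, where $H\coloneqq\ind_Q(F-A_QF)$ and $G$ vanishes on $3Q$. The function $H$ is elementary. Put $h_P\coloneqq|P|^{-1}\int_PH_P$. The definition of $A_Q$ gives $H_0=\ind_QF_0$ and
\[
 h_P=f_P\quad(P\subsetneq Q),\qquad h_Q=f_Q-(A_QF)_Q,\qquad h_P=0\quad(P\not\subseteq Q).
\]
In particular,
\begin{equation}\label{eq:zero}
 H_0+\sum_{P\subseteq Q}h_P=0.
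\end{equation}
For $P\subseteq Q$ we have $\ind_{(3P)^c}G_0=G_0$. So the terms of \eqref{eq:defL} involving $G_0$ add up to zero by \eqref{eq:zero}.

Now fix $R$ with $g_R\ne0$, so that $R\not\subseteq3Q$. The terms involving $g_R$ add up to
\[
 \Lambda\Bigl(\ind_{(3R)^c}H_0+\sum_{P\subseteq Q:\,P\perp R}h_P,\ g_R\Bigr).
\]
If $Q\subseteq3R$, then $\ind_{(3R)^c}H_0=0$ and the sum is empty. Otherwise $Q\perp R$. In that case $Q\cap3R=\varnothing$ and every dyadic $P\subseteq Q$ is separated from $R$, so the first argument is the left-hand side of \eqref{eq:zero}. In both cases it vanishes.
\end{proof}

\subsection{Proof of the main result for general exponents}

\begin{theorem}\label{thm:extension}
Suppose that $\|\Lambda\|_{r,s}<\infty$. Then \eqref{eq:defL} extends to a bounded form on $L^p(\R^d;X)\times L^{p'}(\R^d;Y)$ with $\|\bL\|\lesssim\|\Lambda\|_{r,s}$, which agrees with $\Lambda$ on $L^\infty_c(\R^d;X_0)\times L^\infty_c(\R^d;Y_0)$. It is a generalized Calder\'on--Zygmund form of type $(\tilde r,\tilde s)$ for all $\tilde r$ and $\tilde s$ as in Theorem \ref{thm:B}(ii).
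\end{theorem}

\begin{proof}
Let $F$ and $G$ be elementary. For $h\ge0$ we have
\[
 \int h\sum_P\|f_P\|_{\avgL^r(P)}\ind_P\le\sum_P\|h\|_{\avgL^1(P)}\int_P\|F_P\|\le\int\|F\|_X\,Mh.
\]
Hence $\bigl\|\sum_P\|f_P\|_{\avgL^r(P)}\ind_P\bigr\|_{L^p}\lesssim\|F\|_{L^p}$, and similarly for $G$. By Theorem \ref{thm:separated}, the fourth term of \eqref{eq:defL} is $\lesssim\|\Lambda\|_{r,s}\|F\|_{L^p}\|G\|_{L^{p'}}$ in modulus. The first term obeys the same bound by \eqref{eq:Lp}.

For the second term, choose $n$ so large that $2^{-n}\le\ell(P)$ whenever $f_P\ne0$. For such $P$, the set $(3P)^c$ is the union of the cubes $R\in\mc D_n$ with $P\perp R$. Thus
\[
 \sum_P\Lambda(f_P,\ind_{(3P)^c}G_0)=\sum_{\substack{P\in\mc D,\,R\in\mc D_n\\P\perp R}}\Lambda(f_P,\ind_RG_0).
\]
Since $s<p'$, Jensen's inequality gives $\bigl\|\sum_{R\in\mc D_n}\|G_0\|_{\avgL^s(R)}\ind_R\bigr\|_{L^{p'}}\le\|G_0\|_{L^{p'}}$, and Theorem \ref{thm:separated} applies again. The third term is symmetric to the second.

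So $\bL$ extends by density, and it agrees with $\Lambda$ on the stated subspaces by \eqref{eq:defL}. By Lemma \ref{lem:averages}, the maps $A_Q$ and $B_Q$ extend continuously to $L^p(Q;X)$ and $L^{p'}(Q;Y)$ and satisfy \eqref{eq:averages} with exponents $(\tilde r,\tilde s)$. Finally, \eqref{eq:cancel} follows from Lemma \ref{lem:cancel} by continuity.
\end{proof}

Theorem \ref{thm:B} follows from Proposition \ref{prop:gczsparse} and Theorem \ref{thm:extension}. For part (ii) we take $X_0=Y_0=\C$ and let $u$ and $v$ be the vectors $1\in X_0\subset X$ and $1\in Y_0\subset Y$.

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Theorem \ref{thm:B}, condition (ii) holds if and only if $T$ has an $(r,r)$-sparse bound for every $1<r<\min\{p,p'\}$. It is shown in \cite[Section 1]{LL26} that (i) implies these sparse bounds. The argument is to apply (i) to $w=(M_rf)^{1-p}M_rg$, whose $A_p$-characteristic is bounded in terms of $d$, $p$ and $r$. This bounds $|\int Tf\,g|$ by a constant times $\int|f|M_rg+\int|g|M_rf$, and sparse domination of $M_r$ concludes.

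Conversely, by \cite[Section 6]{BFP16}, an $(r,r)$-sparse bound implies boundedness on $L^p(w)$ for $w\in A_{p/r}\cap RH_{(r'/p)'}$, with norm controlled by the two characteristics of $w$. Given $A\ge1$, the reverse H\"older inequality provides an $r>1$ such that all weights with $[w]_{A_p}\le A$ lie in this class with uniformly bounded characteristics. This gives (i).
\end{proof}

\begin{remark}\label{rem:loss}
(a) The loss in the exponents enters only through Lemma \ref{lem:averages}. For $X_0$-valued $F$ we have $\|A_QF\|_X=\|F\|_{\avgL^r(Q)}$, and similarly for $B_Q$. The proof of Proposition \ref{prop:gczsparse} uses \eqref{eq:averages} only for the given pair of functions. Hence the form \eqref{eq:defL} satisfies $\|\Lambda\|_{r,s}\lesssim\|\bL\|\lesssim\|\Lambda\|_{r,s}$, with no loss.

(b) Nevertheless, for $r>1$ no construction can give $\tilde r=r$ in Theorem \ref{thm:B}(ii). Let $d=1$ and $h\in L^{r'}(0,1)$. The form $\Lambda(f,g)\coloneqq\int_0^1fh\int_2^3g$ has an $(r,1)$-sparse bound. Suppose that it is the entry $\bL(fu,gv)$ of a generalized Calder\'on--Zygmund form of type $(r,\tilde s)$. In what follows, constants may depend on $\bL$.

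Put $Q_k\coloneqq[0,2^{-k})$ and $L(F)\coloneqq\bL(F,\ind_{[2,3)}v)$. By \eqref{eq:cancel}, we have $L(F)=L(\ind_{Q_k}A_{Q_k}F)$ if $F$ is supported in $Q_k$ and $k\ge0$. The case $k=0$ shows that $|L(F)|\lesssim\|F\|_{L^r}$ for $F$ supported in $Q_0$. For bounded $f$ supported in $Q_N$ we therefore get
\[
 \Bigl|\int fh\Bigr|=\Bigl|L\Bigl(\frac1N\sum_{k=1}^N\ind_{Q_k}A_{Q_k}(fu)\Bigr)\Bigr|
 \lesssim\frac1N\Bigl\|\sum_{k=1}^N2^{k/r}\ind_{Q_k}\Bigr\|_{L^r}\|f\|_{L^r}\lesssim N^{-1/r'}\|f\|_{L^r}.
\]
Thus $\int_{Q_N}|h|^{r'}\lesssim N^{-1}$, which fails for $|h(y)|^{r'}=y^{-1}\log^{-3/2}(e/y)$.
\end{remark}

\end{document}
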